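\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\title{Tschirnhausen Bundles of Quintic Covers of $\PP^1$ via Trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

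\begin{abstract}
Frengley and Vemulapalli determined which vector bundles on $\PP^1$ are pushforwards of the structure sheaf of a smooth irreducible cover of degree $5$. We give a short elementary proof of their theorem. Each such bundle is realized by the normalization of an explicit trinomial curve $y^5-5a(t)y+4b(t)=0$, and is read off from the orders of vanishing of $a$ and $b$.

By a separate argument we also reprove their finer theorem, in which the first syzygy bundle is prescribed as well. Here a Cayley trick and Bertini's theorem replace their minimization theorem and most of their dimension count.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a smooth irreducible complex projective curve $C$ of genus $g$ and a finite morphism $\pi\colon C\to\PP^1$ of degree $d$. There are unique integers $1\le e_1\le\dots\le e_{d-1}$ with
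\[
\pi_*\cO_C\cong\cO\oplus\cO(-e_1)\oplus\dots\oplus\cO(-e_{d-1}).
\]
They are the \emph{scrollar invariants} of $\pi$, and $\cE=(\pi_*\cO_C/\cO)^\vee\cong\bigoplus\cO(e_i)$ is its \emph{Tschirnhausen bundle}. Comparing Euler characteristics gives $\sum e_i=g+d-1$.

\begin{question}\label{q:main}
For given $d$ and $g$, what are the possible scrollar invariants?
\end{question}

The answer in degree $3$ is due to Maroni \cite{maroni}. For degrees $4$ and $6$ see \cite[Section~3]{VV} and \cite{FV6}. For covers with no intermediate subcover, Vemulapalli conjectured that the inequalities $e_{i+j}\le e_i+e_j$ are the complete answer \cite[Conjecture~1.3]{VV}. They are known to be necessary \cite{V}, \cite[Theorem~1.4]{VV}, so the problem is to construct smooth curves. Frengley and Vemulapalli proved the conjecture in degree $5$, and the purpose of this article is to give a simpler proof of their result.

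\begin{theorem}[{\cite[Theorem~1.4]{FV}}]\label{thm:main}
Let $g\ge0$. Integers $1\le e_1\le e_2\le e_3\le e_4$ are the scrollar invariants of a smooth irreducible quintic cover of $\PP^1$ of genus $g$ if and only if their sum is $g+4$ and
\begin{equation}\label{eq:ineq}
e_2\le 2e_1,\qquad e_3\le e_1+e_2,\qquad e_4\le e_1+e_3,\qquad e_4\le 2e_2.
\end{equation}
\end{theorem}

In \cite{FV} these conditions are written as $\frac1{g+4}(e_1,\dots,e_4)\in\mathcal P_5$, and the theorem is obtained from a finer one, which we also reprove. A quintic cover has a relative canonical embedding in the $\PP^3$-bundle $\tau\colon\PP(\cE)\to\PP^1$ \cite{CE}. The relative quadrics containing it form the \emph{first syzygy bundle} $\cF=\tau_*\cI_C(2)$, of rank $5$ and degree $2(g+4)$.

\begin{theorem}[{\cite[Theorem~1.5]{FV}}]\label{thm:pairs}
Let $g\ge 0$. Let $\cE=\bigoplus\cO(e_k)$ with $1\le e_1\le\dots\le e_4$ have degree $g+4$, and let $\cF=\bigoplus\cO(f_i)$ with $f_1\le\dots\le f_5$ have degree $2(g+4)$. For $1\le i<j\le5$ and $1\le k\le4$ put $d_{ijk}=f_i+f_j+e_k-(g+4)$. Then $\cE$ and $\cF$ are the Tschirnhausen and first syzygy bundles of a smooth irreducible quintic cover if and only if both of the following hold:
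\begin{enumerate}[label=(\roman*)]
\item\label{c1} $d_{ijk}\ge0$ whenever $i+j+k=8$;
\item\label{c2} if $d_{151}$, $d_{241}$ and $d_{124}$ are all negative, then $d_{251}=0$.
\end{enumerate}
\end{theorem}

Casnati \cite{casnati} proved existence when every $d_{ijk}$ is nonnegative. The necessity of \ref{c1} is due to Canning and Larson \cite[Section~5]{CL}; compare \cite[Lemma~10]{B}.

\subsection{Proof overview}
The proof of Theorem~\ref{thm:main} in \cite{FV} has four steps: Casnati's Pfaffian parametrization, a minimization theorem for singular sections, a dimension count for each resulting normal form, and a computer-assisted projection from $(\cE,\cF)$ to $\cE$. Our proof uses none of them, and is complete by the end of Section~\ref{sec:trinomials}.

Section~\ref{sec:necessity} recalls the linear algebra behind \eqref{eq:ineq}. In Section~\ref{sec:trinomials} we show that, for a suitable trinomial in $y$, the powers $1,y,\dots,y^4$ split $\pi_*\cO_C$ into line bundles of explicit degrees, as they do for cyclic covers \cite[Section~3]{EV}. Two choices of trinomial then give every solution of \eqref{eq:ineq}. Integral closures of trinomial extensions were determined in much greater generality by Tan and Zhang \cite{TZ}; we prove the easy case that we need. The idea of normalizing a singular curve given by one equation, and of letting the invariants appear out of order, comes from Vakil and Vemulapalli \cite[Theorem~1.5]{VV}, who realized the concave sequences in this way. What is new here is that trinomials reach all the tuples in degree $5$.

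Sections~\ref{sec:cayley} and~\ref{sec:pairs} prove Theorem~\ref{thm:pairs}, independently of the earlier sections. We replace the Pfaffian curve by a hypersurface in a $\PP^3\times\Gr(2,5)$-bundle which is smooth exactly when the curve is. This is a form of the classical Cayley trick, based on the duality between Pfaffians and Grassmannians (see \cite[Section~1]{BC}). Bertini's theorem handles the hypersurface outside the Schubert cells of dimension at most $4$. On those cells we use a much shortened form of the count in \cite[Section~5]{FV}. Section~\ref{sec:discussion} contains two remarks.

\subsection{Conventions}
The ground field is $\CC$. We write $\cO=\cO_{\PP^1}$ and $K=\CC(t)$, and $v_p$ is the valuation of $K$ at a point $p\in\PP^1$. Covers are finite and flat. A smooth cover may be disconnected unless we call it irreducible. Points of $\PP(\cE)$ are lines in the fibers of $\cE^\vee$.

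\section{The necessity of the inequalities}\label{sec:necessity}
The following argument is that of \cite{V,VV}, specialized to degree $5$.

\begin{lemma}\label{lem:necessity}
The scrollar invariants of a smooth irreducible quintic cover satisfy \eqref{eq:ineq}.
\end{lemma}

\begin{proof}
Let $L$ be the function field of $C$. Fix a splitting of $\pi_*\cO_C$ and let $V_i\subseteq L$ be the generic fiber of $\cO\oplus\cO(-e_1)\oplus\dots\oplus\cO(-e_i)$, so that $\dim_KV_i=i+1$. Suppose that $e_{i+j}>e_i+e_j$ with $1\le i\le j$ and $i+j\le4$. A line bundle has no nonzero map to one of smaller degree, so $V_iV_j\subseteq V_{i+j-1}$.

If $i=1$, then $V_j$ is stable under multiplication by an element $x\in V_1\setminus K$. As $5$ is prime we have $K[x]=L$, so $V_j$ is a nonzero proper ideal of a field, which is absurd. If $i=j=2$, let $\lambda\colon L\to K$ be a linear form with kernel $V_3$. Then $V_2$ is a $3$-dimensional totally isotropic subspace for the nondegenerate form $\lambda(xx')$ on the $5$-dimensional space $L$, which is again impossible.
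\end{proof}

\section{Trinomial covers and the proof of Theorem~\ref{thm:main}}\label{sec:trinomials}

\subsection{The Tschirnhausen bundle of a trinomial}
For $a,b\in K^\times$ and $p\in\PP^1$ put
\[
\mu_p=\min\{v_p(a)/4,\ v_p(b)/5\}.
\]

\begin{proposition}\label{prop:trinomial}
Suppose that $1-a^5/b^4$ is nonzero and has only simple zeros on $\PP^1$. Then the normalization $\pi\colon C\to\PP^1$ of $\PP^1$ in $L=K[y]/(y^5-5ay+4b)$ is a smooth quintic cover with
\[
\pi_*\cO_C\cong\bigoplus_{i=0}^4\cO\Big(\sum_{p\in\PP^1}\lfloor i\mu_p\rfloor\Big).
\]
\end{proposition}

\begin{proof}
The trinomial has discriminant $4^45^5(b^4-a^5)\ne0$, so $L$ is a product of fields and $C$ is a smooth quintic cover. Fix a point $p$ with uniformizer $u$, and write $v=v_p$ and $\mu=\mu_p$. It suffices to show that, for $c_0,\dots,c_4\in K$,
\begin{equation}\label{eq:integral}
h=\sum c_iy^i\text{ is integral over }\cO_p
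\quad\Longleftrightarrow\quad
v(c_i)+i\mu\ge0\text{ for all }i.
\end{equation}
Indeed $v(c_i)$ is an integer or $\infty$, so we may replace $i\mu$ by $\lfloor i\mu\rfloor$ on the right.

Extend $v$ to $\overline K$, with valuation ring $R$. The substitution $y=u^\mu z$ gives $h=\sum c_iu^{i\mu}z^i$ and turns the trinomial into
\[
z^5-5\alpha z+4\beta,\qquad \alpha=u^{-4\mu}a,\quad\beta=u^{-5\mu}b.
\]
Both $\alpha$ and $\beta$ lie in $R$, and at least one is a unit. In particular the roots $z_1,\dots,z_5$ lie in $R$. Let $\Delta=4^45^5(\beta^4-\alpha^5)$ be the discriminant.

If $\Delta$ is a unit, the Vandermonde matrix $(z_j^i)$ lies in $\GL_5(R)$. Now $h$ is integral if and only if its five conjugates $\sum_ic_iu^{i\mu}z_j^i$ lie in $R$, hence if and only if every $c_iu^{i\mu}$ lies in $R$. This is \eqref{eq:integral}.

If $\Delta$ is not a unit, then $\alpha$ and $\beta$ are both units. Hence $\mu=v(b)-v(a)$ is an integer, and $v(\Delta)=v(1-a^5/b^4)=1$. The order $\cO_p[z]\subseteq L$ has squarefree discriminant, so it is maximal, and \eqref{eq:integral} follows again.
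\end{proof}

The hypothesis of Proposition~\ref{prop:trinomial} always holds after multiplying $a$ by a general constant, because $a^5/b^4$ is either constant or has finitely many critical values. This rescaling changes no $\mu_p$.

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:necessity}, it remains to realize a given tuple satisfying \eqref{eq:ineq}. Define $n,m_1,\dots,m_4$ by the table below. Its last two rows are computed from the first five.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
 & \text{if } e_1+e_4\le e_2+e_3 & \text{if } e_1+e_4> e_2+e_3\\ \hline
n & e_1 & e_3\\
m_1 & e_2+e_3-e_1-e_4 & e_1+e_4-e_2-e_3\\
m_2 & e_1+e_2-e_3 & 0\\
m_3 & 2e_1-e_2 & e_3+e_4-2e_1\\
m_4 & 0 & e_1+e_3-e_4\\ \hline
k=4n-(m_1+2m_2+2m_3+3m_4) & e_3+e_4-e_1-e_2 & e_2\\
\ell=5n-(2m_1+2m_2+3m_3+4m_4) & 2e_4-e_1-e_2 & 2e_2-e_4
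\end{array}
\]
Every entry of the relevant column is nonnegative, by \eqref{eq:ineq} and the ordering of the $e_i$. Choose $q_1,\dots,q_4\in\CC[t]$ of degrees $m_1,\dots,m_4$ with $tq_1q_2q_3q_4$ squarefree. For general $c\in\CC^\times$, apply Proposition~\ref{prop:trinomial} to
\[
a=c\,q_1q_2^2q_3^2q_4^3,\qquad b=t^\ell q_1^2q_2^2q_3^3q_4^4.
\]
Since $\deg a=4n-k\le4n$ and $\deg b=5n$, we have $\mu_\infty=-n$. At the roots of $q_1,q_2,q_3,q_4$ the value of $\mu_p$ is $\frac14,\frac25,\frac12,\frac34$ respectively, and at all other points it is $0$. Therefore $\pi_*\cO_C\cong\cO\oplus\bigoplus_{i=1}^4\cO(-e_i')$, where
\begin{equation}\label{eq:degrees}
(e'_1,\dots,e'_4)=n(1,2,3,4)-m_1(0,0,0,1)-m_2(0,0,1,1)-m_3(0,1,1,2)-m_4(0,1,2,3).
\end{equation}
Substituting the first column of the table gives $(e_1,e_2,e_3,e_4)$, and substituting the second gives $(e_3,e_1,e_4,e_2)$. In both cases $\pi_*\cO_C$ is the required bundle. As every $e_i$ is positive, $h^0(\cO_C)=1$. So the smooth curve $C$ is irreducible, and its genus is $\sum e_i-4=g$.
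\end{proof}

\section{The Pfaffian parametrization and the Cayley trick}\label{sec:cayley}
We turn to Theorem~\ref{thm:pairs} and keep its notation. A \emph{triple} is a symbol $\sigma=ijk$ with $1\le i<j\le5$ and $1\le k\le4$. Its \emph{weight} is $|\sigma|=i+j+k$. Note that $d_{ijk}$ is nondecreasing in each index.

An element $\cA$ of $W=H^0(\bigwedge^2\cF\otimes\cE\otimes\det\cE^\vee)$ is a family of sections $a_\sigma\in H^0(\cO(d_\sigma))$. It defines an alternating $5\times5$ matrix $M$ on $\PP(\cE)$, with entries $M_{ij}=\sum_ka_{ijk}x_k$ for $i<j$. Let $C_\cA\subseteq\PP(\cE)$ be the zero scheme of its five principal $4\times4$ Pfaffians. We use the following structure theorem.

\begin{theorem}[Casnati--Ekedahl \cite{CE}, Casnati \cite{casnati}]\label{thm:casnati}
If all fibers of $C_\cA\to\PP^1$ have dimension $0$, then it is a quintic cover with Tschirnhausen bundle $\cE$ and first syzygy bundle $\cF$. Every smooth irreducible quintic cover with these bundles arises in this way. For such a cover the generic fiber lies in no plane of $\PP^3_K$, and the five Pfaffians are linearly independent over $K$.
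\end{theorem}

Let $X=\PP(\cE)\times_{\PP^1}\Gr(2,\cF^\vee)$. A point of $X$ above $p$ consists of a line $\langle x\rangle$ in the fiber $\cE^\vee|_p$ and a plane $\langle v,w\rangle$ in $\cF^\vee|_p$. The expression $v^tM(x)w$ is a section of a line bundle on $X$, and it depends linearly on $\cA$. Let $H_\cA$ be its zero scheme. We call $H_\cA$ \emph{singular} at a point where this section vanishes to order at least $2$.

\begin{lemma}\label{lem:cayley}
The scheme $C_\cA$ is smooth of dimension $1$ at each of its points if and only if $H_\cA$ has no singular point.
\end{lemma}

\begin{proof}
Alternating $5\times 5$ matrices of rank at most $2$ have codimension $3$. So every component of $C_\cA$ has dimension at least $1$, and the first condition says that all tangent spaces of $C_\cA$ are lines.

Trivialize the bundles near a point $P\in\PP(\cE)$ and put $N=\ker M(P)$. Consider the linear map
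\[
\delta\colon\textstyle\bigwedge^2N\to T_P^*\PP(\cE)\cong\CC^4,\qquad v\wedge w\mapsto d(v^tMw)|_P.
\]
Differentiating $v^tMw$ in $v$, in $w$ and along $\PP(\cE)$ shows that $H_\cA$ is singular at $(P,\langle v,w\rangle)$ exactly when $v,w\in N$ and $\delta(v\wedge w)=0$.

If $\dim N=1$, then $P\notin C_\cA$ and there is no such plane.

If $\dim N=3$, choose a basis whose first three vectors span $N$. Then $M_{45}$ is the only entry above the diagonal which is nonzero at $P$. The differentials of the Pfaffians at $P$ are thus, up to sign,
\[
M_{45}\,dM_{23},\quad M_{45}\,dM_{13},\quad M_{45}\,dM_{12},\quad0,\quad0.
\]
Hence $T_PC_\cA$ is a line if and only if $\delta$ is injective. Every element of $\bigwedge^2N$ is decomposable, so this holds if and only if $H_\cA$ has no singular point above $P$.

If $\dim N=5$, both conditions fail. The Pfaffians vanish to order at least $2$ at $P$, and $\PP(\ker\delta)$, having codimension at most $4$ in $\PP^9$, meets the sixfold $\Gr(2,5)$.
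\end{proof}

\begin{defn}
The nine \emph{neighbors} of a triple $ijk$ are obtained either by changing $k$, or by replacing one element of $\{i,j\}$ with an index outside $\{i,j\}$ and reordering. For $\sigma=ijk$ and $p\in\PP^1$, let $z_\sigma(p)\in X$ be the point given by the $k$th summand of $\cE^\vee|_p$ and the $i$th and $j$th summands of $\cF^\vee|_p$.
\end{defn}

In the standard chart around $z_\sigma(p)$, the nine fiber coordinates $\xi_\rho$ are indexed by the neighbors $\rho$ of $\sigma$. The equation of $H_\cA$ is $a_\sigma+\sum_\rho\pm a_\rho\xi_\rho$ plus terms of higher degree in the $\xi_\rho$. Thus
\begin{equation}\label{eq:singular}
H_\cA\text{ is singular at }z_\sigma(p)
\quad\Longleftrightarrow\quad
v_p(a_\sigma)\ge2\text{ and }a_\rho(p)=0\text{ for all neighbors $\rho$ of $\sigma$}.
\end{equation}
The condition on the right is the normal form of type $(i,j,k)$ in \cite[Definition~4.1]{FV}.

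\section{Bertini's theorem and the proof of Theorem~\ref{thm:pairs}}\label{sec:pairs}

\subsection{The necessity of the conditions}

\begin{lemma}[{\cite[Section~5]{CL}, \cite[Section~3]{FV}}]\label{lem:conditions}
The bundles of a smooth irreducible quintic cover satisfy \ref{c1} and \ref{c2}.
\end{lemma}

\begin{proof}
Write the cover as $C_\cA$ using Theorem~\ref{thm:casnati}. Its generic fiber is a single reduced point of $\PP^3_K$ lying in no plane. So $M$ has rank $4$ at every $\overline K$-point of the plane $x_4=0$, and the nonzero Pfaffian $Q=M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}$ has no linear factor over $K$.

Suppose $d_\sigma<0$ for one of the seven triples of weight $8$. Then $a_\rho=0$ whenever $\rho\le\sigma$ in each index, and we reach a contradiction as follows.
\begin{itemize}
\item If $\sigma=143$ or $233$, then $x_4$ divides $Q$. If $\sigma=134$, then $Q=M_{14}M_{23}$.
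\item If $\sigma=251$ or $341$, then $M$ has rank at most $2$ at $[1:0:0:0]$.
\item If $\sigma=242$ or $152$, then $M$ has rank at most $2$ at a point of the line $x_3=x_4=0$. Take a zero of $M_{34}$ in the first case, and a zero of the Pfaffian omitting the first row in the second.
\end{itemize}
This proves \ref{c1}.

Now let $d_{151},d_{241},d_{124}<0$. Then $a_{121}=0$, and $a_\rho=0$ for every neighbor $\rho\ne251$ of $121$. If $d_{251}\ne0$, then $a_{251}$ vanishes at some point $p$. By \eqref{eq:singular}, $H_\cA$ is singular at $z_{121}(p)$, contradicting Lemma~\ref{lem:cayley}.
\end{proof}

\subsection{Smoothness of the general hypersurface}

\begin{proposition}\label{prop:bertini}
If \ref{c1} and \ref{c2} hold, then $H_\cA$ has no singular point for general $\cA\in W$.
\end{proposition}

\begin{proof}
The group $G=\Aut(\cE)\times\Aut(\cF)$ acts compatibly on $X$ and $W$. Since the $e_k$ and $f_i$ are nondecreasing, every pair of upper triangular automorphisms of $\cE^\vee|_p$ and $\cF^\vee|_p$ is induced by an element of $G$. So $X$ is the union of the relative Schubert cells $X_\sigma$, and every point of $X_\sigma$ is a $G$-translate of some $z_\sigma(p)$. For $\sigma=ijk$ we have
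\[
\dim X_\sigma=1+(i-1)+(j-2)+(k-1)=|\sigma|-3.
\]
We show that a general $H_\cA$ has no singular point on any $X_\sigma$.

If $|\sigma|\ge8$, then $d_\sigma\ge0$ by \ref{c1}. Hence no $z_\sigma(p)$, and so no point of $X_\sigma$, is a base point of the linear system $\{H_\cA\}$. Bertini's theorem disposes of these cells.

For $|\sigma|\le7$, let $r_\sigma$ be the number of neighbors $\rho$ with $d_\rho\ge0$. These include all neighbors of weight at least $8$. By \eqref{eq:singular} and the action of $G$, being singular at a given point of $X_\sigma$ imposes at least $r_\sigma$ independent linear conditions on $\cA$. So it is enough to have $r_\sigma>|\sigma|-3$. Exactly $(4-i)+(5-j)+(4-k)=13-|\sigma|$ neighbors have weight greater than $|\sigma|$, and at most three of them have weight $|\sigma|+1$.
\begin{itemize}
\item If $|\sigma|=7$, then $r_\sigma\ge6>4$. If $|\sigma|=6$, then $r_\sigma\ge7-3>3$.
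\item If $|\sigma|=5$, then $r_\sigma\ge3>2$. Indeed $131$ has the neighbors $134,341,351$, and $122$ has the neighbors $152,242,252$.
\item The last triple $121$ has the neighbors $251,151,241,124$. So $r_{121}\ge2>1$ unless $d_{151}$, $d_{241}$ and $d_{124}$ are all negative. In that case \ref{c2} makes a general $a_{251}$ a nonzero constant. Then by \eqref{eq:singular} none of the points $z_{121}(p)$, which make up $X_{121}$, is singular.\qedhere
\end{itemize}
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:pairs}}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Necessity is Lemma~\ref{lem:conditions}. Conversely, assume \ref{c1} and \ref{c2}, and let $C=C_\cA$ for a general $\cA$. By Proposition~\ref{prop:bertini} and Lemma~\ref{lem:cayley}, $C$ is smooth of codimension $3$ at each of its points. In this codimension the Buchsbaum--Eisenbud complex \cite{BE}
\[
0\to\tau^*(\det\cE)(-5)\to\tau^*(\cF^\vee\otimes\det\cE)(-3)\to\tau^*\cF(-2)\to\cI_C\to0
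\]
is exact. The terms twisted by $-3$ and $-2$ have no cohomology on the fibers of $\tau$. So $\tau_*\cI_C=0$ and $R^1\tau_*\cI_C\cong R^3\tau_*\big(\tau^*(\det\cE)(-5)\big)\cong\cE^\vee$, which gives an exact sequence
\[
0\to\cO\to\tau_*\cO_C\to\cE^\vee\to0.
\]
Thus $C$ dominates $\PP^1$, and $h^0(\cO_C)=1$ because $e_1\ge1$. It follows that the smooth curve $C$ is irreducible and finite over $\PP^1$. By Theorem~\ref{thm:casnati} it is a quintic cover with bundles $\cE$ and $\cF$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Beyond concave sequences}
The construction of \cite[Theorem~1.5]{VV} applies when the $e_i$ can be ordered so that $(0,e_1',\dots,e_4',0)$ is concave. In \eqref{eq:degrees}, it is the rounding of the multiples of $\frac25$ and $\frac12$ that lets us leave this range. For example, $(1,1,1,2)$ has no concave ordering. Our table realizes it by the normalization of
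\[
y^5-5c(t-1)(t+1)^2y+4(t-1)^2(t+1)^3=0.
\]
This cover has five simple branch points, together with ramification of type $(4,1)$ over $t=1$ and $(2,2,1)$ over $t=-1$. So its genus is $1$, as it should be.

\subsection{Relationship to Weierstrass semigroups}
If \eqref{eq:ineq} holds and $e_1\ge2$, then
\[
S=5\ZZ_{\ge0}\cup\bigcup_{i=1}^4\big(5e_i-i+5\ZZ_{\ge0}\big)
\]
is a numerical semigroup whose least positive element is $5$. Komeda \cite{komeda} proved that every such semigroup is the Weierstrass semigroup of a point $P$ on a smooth curve. Counting the elements of $S$ up to each multiple of $5$ shows that the pencil $|5P|$ has scrollar invariants $(e_1,\dots,e_4)$. So for $e_1\ge2$ the existence half of Theorem~\ref{thm:main} can also be extracted from Komeda's theorem. The proofs above make no use of it.

\end{document}
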